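# Geometric Bin Packing Without the Grid Assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dell'Arriva, de Oliveira Silva and Miyazawa recently gave an asymptotic approximation scheme (APTAS) for translational bin packing of polygons under a grid assumption and a rounding assumption. We show that the grid assumption can be replaced by the strictly weaker condition that each object has volume $\Omega(\mathrm{diam}^d)$. For bounded containment width we use at most $\lceil(1+\varepsilon)\mathrm{OPT}\rceil$ bins. This holds in every fixed dimension, without augmentation, and also for curved objects and arbitrary rotations. Asymptotic ratio $1+\varepsilon$ remains attainable when the width is as large as $o(\mathrm{OPT}/\log n)$. These results follow from a guarantee that needs no geometric assumption.

## 1. Introduction

### 1.1 Setting

Fix a dimension $d\ge2$. An *object* is a nonempty compact subset of $\mathbb R^d$ that is the closure of its interior. It is given by a Boolean combination of polynomial inequalities with rational coefficients, in dense encoding. Objects may be non-convex, have holes, or be disconnected.

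Fix a subgroup $G$ of $O(d)$ defined by such a formula, for example the trivial group or $SO(d)$. A *motion* is a map $x\mapsto Ax+v$ with $A\in G$. Two sets *overlap* if their interiors meet.

An instance consists of $n$ objects of total encoding length $L\ge2$, each of which can be moved into the bin $B=[0,1]^d$. We must move all objects into as few bins as possible without overlap. The optimum is $\mathrm{OPT}$.

In the *linear case*, only translations are allowed and all inequalities are affine. This includes rational polygons with holes. Our algorithms are deterministic and output exact motions. The coordinates are **rational in the linear case** and real algebraic in general.

Write $P\preceq Q$ if some motion maps $P$ into $Q$. The *containment width* of an instance is the largest number of pairwise incomparable objects in it. Call $P$ *$\lambda$-fat* if
$$\operatorname{vol}(P)\ge\lambda\operatorname{diam}(P)^d .$$

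### 1.2 Previous results

Bansal, Correa, Kenyon and Sviridenko [2] gave an APTAS for axis-parallel cubes. Miyazawa et al. [3] gave one for discs and related shapes, enlarging the bins slightly to obtain rational coordinates. Chagas, Dell'Arriva and Miyazawa [4] handle convex fat objects, with rotations, in enlarged bins. Abrahamsen et al. [5] give an $O(\log n)$-approximation for arbitrary star-shaped polygons of small diameter.

To my knowledge, the most general scheme without augmentation is the following. It also extends to polyhedra in fixed dimension.

> **Theorem (Dell'Arriva, de Oliveira Silva, Miyazawa [1, Theorem 1]).** Translational bin packing has an APTAS with rational coordinates for every class of connected rational polygonal regions that is uniformly rasterizable and uniformly representative-roundable.

*Uniform rasterizability* is the grid assumption. For every $\eta>0$ there must be a $\Pi(\eta)>0$ such that, for each $P$ in the class, the cells overlapping $P$ in any square grid of mesh at most $\Pi(\eta)$ times the span of $P$ have total area at most $(1+\eta)\operatorname{vol}(P)$. It implies $\lambda$-fatness for some $\lambda>0$ [1, Proposition 1].

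*Uniform representative roundability* is the rounding assumption [1, Definition 5]. In [1] it is verified for rasterizable classes of bounded containment width.

### 1.3 New results

The *size* $\sigma(P)$ is the least of $1,\frac12,\frac14,\dots$ that is at least $\min\{1,\operatorname{diam}P\}$. The *local width* $\omega$ of an instance is the largest number of pairwise incomparable objects of the same size. It is at most the containment width.

**Theorem 1.** Fix $\lambda>0$ and $0<\varepsilon<1$, and consider instances of $\lambda$-fat objects.

- **(a)** If $\omega$ is bounded by a constant, a packing into at most $\lceil(1+\varepsilon)\mathrm{OPT}\rceil$ bins can be computed in polynomial time.
- **(b)** For unrestricted $\omega$, a packing into $(1+\varepsilon)\mathrm{OPT}+O_{\varepsilon,\lambda}(\omega\log 2n)$ bins can be computed in polynomial time.
- **(c)** Every uniformly representative-roundable class of $\lambda$-fat polygonal regions has an APTAS with rational translations. Rasterizability is not needed.

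Part (c) contains the theorem of [1]. Our fatness condition also follows from a bounded ratio of circumradius to inradius, a condition that is incomparable with rasterizability [1, Proposition 4].

Part (a) reduces the additive constant of [1], which grows with the width, to a rounding-up. With rotations, it covers similar copies of finitely many star-shaped objects, such as freely rotatable squares or regular polygons.

**A polygon class not covered by [1].** Take the combs of [1],
$$C_k=\bigl([0,1]\times[0,\tfrac12]\bigr)\cup\bigcup_{i=0}^{k-1}\bigl([\tfrac ik,\tfrac ik+\tfrac1{k^2}]\times[\tfrac12,1]\bigr),$$
and put $Q_k=C_4\cup C_8\cup\dots\cup C_{2^k}$. The polygons $2^{-i}Q_k$, for $i\ge0$ and $k\ge2$, are $\frac14$-fat and totally ordered by inclusion. So Theorem 1(a) applies. They are not uniformly rasterizable: $Q_k$ has area at most $\frac34$, but for any fixed grid and all large $k$, the cells overlapping $Q_k$ cover the unit square.

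Theorem 1 follows from a result about arbitrary objects. Define the *weight* $w(P)=\sigma(P)^d$, and let $W$ be the total weight of the instance. Unsubscripted $O(\cdot)$ hides constants depending only on $d$ and $G$.

**Theorem 2.** Let $0<\varepsilon<1$. There is a $c(\varepsilon)=2^{O(\varepsilon^{-d-1})}$ such that every instance can be packed

- **(a)** into at most $\mathrm{OPT}+\lceil\varepsilon W\rceil$ bins, in time $(2n)^{\omega\,\mathrm{poly}(1/\varepsilon)}L^{c(\varepsilon)}$;
- **(b)** into at most $\mathrm{OPT}+\varepsilon W+O\bigl(\omega\varepsilon^{-1}\log(2n/\varepsilon)\bigr)$ bins, in time $L^{c(\varepsilon)}$.

*Proof of Theorem 1 from Theorem 2.* For $\lambda$-fat objects,
$$W\le2^d\sum_P\operatorname{diam}(P)^d\le(2^d/\lambda)\,\mathrm{OPT}.$$
Theorem 2 with accuracy $\varepsilon\lambda/2^d$ therefore gives (a) and (b).

For (c), apply [1, Definition 5] with its parameters $\alpha=\gamma=\frac12$, $\beta=\frac14$ and $s_j=2^{-j}$. Level $0$ consists of the sizes $1$ and $\frac12$, and level $j\ge1$ of the size $2^{-j-1}$. The definition supplies a polynomial-time algorithm that does two things:

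- It packs some objects separately into $\frac\varepsilon2\mathrm{OPT}$ bins plus a constant.
- It replaces every other object $P$ by a copy of an input object $\widehat P\succeq P$. This does not increase the optimum, and it leaves a bounded number of shapes in each level.

The new instance is $\lambda$-fat and has bounded local width. Apply (a) with accuracy $\varepsilon/2$, and place each $P$ inside its $\widehat P$. ∎

### 1.4 Limits

- The ceiling in Theorem 1(a) is necessary unless P = NP, since deciding whether given squares fit into one square is NP-hard [6].
- Theorem 1(b) gives ratio $1+\varepsilon+o(1)$ whenever $\omega=o(\mathrm{OPT}/\log n)$. This range is optimal up to the logarithm. Unless P = NP, there is no APTAS for fat rectangles of area bounded below ([7], see also [1]), and such instances have $\omega\le n=O(\mathrm{OPT})$.
- Fatness cannot simply be deleted from Theorem 1, even for identical objects (Proposition 9). That proof uses disconnected planar objects or connected three-dimensional ones. I leave open whether fatness is needed for connected planar objects.

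### 1.5 Method

Rasterizability lets [1] confine small objects to empty squares between the large ones. Without it, small objects may have to fit exactly into narrow gaps of much larger ones. We keep these interactions and proceed in three steps.

1. Some near-optimal packing is organized as a forest of constant height, in which an object can conflict only with its ancestors and descendants (Lemma 4).
2. Along a path of this forest, polynomially many exact placements suffice (Lemma 5).
3. After rounding, $T=O(\log n)$ shapes remain when $\omega$ and $\varepsilon$ are fixed. Tracking their counts exactly would take quasi-polynomial time, and rounding a linear program can lose $T$ bins. We instead approximate the set of attainable count vectors in time single-exponential in $T$ (Lemmas 6–8).

## 2. Two tools

**Fact A.** Let $Q$ be a cube whose side is a power of two. Cubes no larger than $Q$, with power-of-two sides and total volume $V$, can be placed as non-overlapping dyadic subcubes of $\lceil V/\operatorname{vol}Q\rceil$ copies of $Q$.

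*Proof.* Insert the cubes in decreasing order of side. The free space is always a union of dyadic subcubes of the current side. So a new copy is opened only when all earlier copies are full. ∎

We therefore allow packings into cubes of sides $1,\frac12,\frac14,\dots$, and call the total volume of these cubes the *cost*. A packing of cost $c$ yields a packing into $\lceil c\rceil$ bins. Each object $P$ can be packed alone at cost $w(P)$. In particular, $\mathrm{OPT}\le\lceil W\rceil$.

**Fact B (cylindrical algebraic decomposition [8, 9]).** Given rational polynomials in $N$ variables, of total encoding length $\ell$, there are finite partitions of $\mathbb R^1,\dots,\mathbb R^N$ into *pieces*, each containing a real algebraic *sample*, such that:

- deleting the last coordinate maps each piece onto a piece, and its sample to the sample of that piece;
- each given polynomial has constant sign on each piece of $\mathbb R^N$.

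The samples and signs can be computed in time $\ell^{2^{O(N)}}$.

For affine polynomials the samples can be taken rational, as follows. Solve each polynomial that involves the last variable for that variable. Recurse on the pairwise differences of these root functions together with the remaining polynomials. Over each resulting piece, the roots have a fixed order. Use their graphs and the bands they bound as pieces. As samples, take the roots, the midpoints of consecutive roots, and the points at distance $1$ beyond the extreme roots (or $0$ if there are no roots). Each of the $N$ steps increases the encoding length only polynomially.

Suppose we quantify the last variables, in order, in a Boolean combination of sign conditions. The truth value of the resulting formula is constant on pieces and can be read off from the samples. Hence in polynomial time we can compare a diameter with a rational number, decide $P\preceq Q$, and find a motion witnessing it. That motion is rational in the linear case. Real algebraic algorithms were used for packing in [3].

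## 3. Reduction to few shapes

Let $\eta\le\frac12$ be a power of two, to be chosen as $\Theta(\varepsilon)$. Put
$$K=\eta^{-(d+1)},$$
and let $s$ be the largest power of two with $s\le\eta/n$. Throughout, $n$, $W$ and $\mathrm{OPT}$ refer to the original instance.

The first step is linear grouping [10] along containment chains, as in [1].

**Lemma 3.** In polynomial time we can pack some objects at cost at most $2\eta W+\eta$, and replace every other object $P$ by an input object $\widehat P\succeq P$ of the same size. The resulting *rounded instance* fits into $\mathrm{OPT}$ bins, has all sizes at least $s$, and has at most $\omega\eta^{-1}\log_2(4n/\eta)$ shapes.

*Proof.* Put each object of size less than $s$ into its own cube of side $s$. This costs at most $ns^d\le\eta$. At most $\log_2(4n/\eta)$ sizes remain. By Dilworth's theorem and bipartite matching, partition the objects of each size into at most $\omega$ chains.

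Leave chains with at most $1/\eta$ members unchanged. Cut a chain with $N>1/\eta$ members, starting from its largest member, into consecutive groups of $\lceil\eta N\rceil\le2\eta N$ objects. The last group may be smaller, and there are at most $1/\eta$ groups.

Pack the members of each first group individually, at total cost at most $2\eta W$. Replace the members of each later group by copies of its largest member. These copies fit inside distinct members of the preceding group, so the optimum does not increase. ∎

It remains to pack the rounded instance, which we may assume is nonempty. Let its shapes be $P_1,\dots,P_T$, with weights $w_t$ and multiplicities $n_t$. Its *demand* is the vector $b=(n_tw_t)_{t\le T}$. We have $\|b\|_1\le W$.

## 4. Layouts of constant height

For a *shift* $\zeta\in\{0,s,2s,\dots,1-s\}^d$, let $R=[0,2]^d-\zeta$. Then $B\subseteq R$. The *cells* are the closed dyadic subcubes of $R$ of side at least $s$. They form a tree under inclusion. There are $O((n/\eta)^d)$ shifts, and $O((n/\eta)^d)$ cells for each shift. For each shift, fix a cell $H\subseteq B$ of side $\frac12$.

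**Definition.** A *layout* in a cell $C$ is a possibly empty rooted forest. Each node $v$ carries a shape index $t_v$, a motion $g_v$ and a cell $C_v\subseteq C$, subject to three conditions.

- **(L1)** $g_vP_{t_v}\subseteq C_v\cap B$ and $w_{t_v}\le\operatorname{vol}C_v$.
- **(L2)** The cell of a child is contained in the cell of its parent. Cells of distinct siblings, or of distinct roots, do not overlap.
- **(L3)** The object $g_vP_{t_v}$ overlaps no object placed at a proper ancestor of $v$.

The *height* is the largest number of nodes on a path from a root to a leaf. The *load* is $\sum_vw_{t_v}\mathbf e_{t_v}\in\mathbb R^T$, where $\mathbf e_t$ is the $t$-th unit vector. A layout may use each shape any number of times.

If neither of two nodes is an ancestor of the other, their cells do not overlap. Hence a layout is a packing in $C\cap B$. Also, the nodes of any one depth have total weight at most $\operatorname{vol}C$. So the load $x$ of a layout in $C$ of height at most $K$ satisfies
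$$\|x\|_1\le K\operatorname{vol}C.\tag{1}$$

The next proof combines a randomly shifted dissection [11] with a layering argument in the style of Baker [12].

**Lemma 4.** For some shift and some $m\le\min\{n,\ \mathrm{OPT}+2^d\eta W\}$, there are $m$ layouts in $R$ and one layout in $H$, all of height at most $K$, whose total load $x^*$ satisfies $\|b-x^*\|_1\le d\eta W$.

*Proof.* Fix a packing of the rounded instance into $\mathrm{OPT}$ bins. Choose one shift for all bins uniformly at random.

*Assigning cells.* We try to assign to each placed object $P$ a cell $C(P)\supseteq P$ of side $\ell=\min\{2,\sigma(P)/\eta\}$. If $\ell=2$, take $R$.

Otherwise $\ell\le1$ and $\operatorname{diam}P\le\sigma(P)$. In each coordinate, the open interval between the extreme values of $P$ contains at most $\sigma(P)/s$ multiples of $s$. Each multiple is a grid coordinate for cells of side $\ell$ with probability $s/\ell$. So no suitable cell exists with probability at most $d\sigma(P)/\ell=d\eta$.

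Fix a shift for which the objects without a cell have total weight at most $d\eta W$, and delete those objects. The others satisfy
$$\sum_P\operatorname{vol}C(P)\le W/\eta^d .$$

*Building forests.* In each bin, order the objects by non-increasing cell side. Let the parent of $P$ be the last earlier object whose cell contains $C(P)$, if there is one. Any two cells are nested or do not overlap. By induction, the proper ancestors of $P$ are therefore exactly the earlier objects whose cells contain $C(P)$. This gives (L2). Conditions (L1) and (L3) hold by construction, so each bin is now a layout in $R$.

*Reducing the height.* Give roots depth $0$. For some $r\in\{0,\dots,K-1\}$, the cells of the nodes of depth congruent to $r$ modulo $K$ have total volume at most $W/(K\eta^d)=\eta W$. Delete the edges from these nodes to their parents. Each of these nodes is now the root of a *detached tree* of height at most $K$. The nodes of depth less than $r$ stay in their bins, where they form layouts of height less than $K$.

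Let $V_1$ be the total volume of the root cells of detached trees that have side at least $1$. Let $V_2$ be the total volume of the root cells of the other detached trees. Then $V_1+V_2\le\eta W$.

Move each tree of the first kind to the same position in a new bin. This adds at most $V_1$ bins.

By Fact A, translate the root cells of the second kind, with their trees, into $\lceil2^dV_2\rceil$ copies of $H$. These translations map cells to cells and $H\subseteq B$, so we obtain layouts in $H$. Keep one as the layout in $H$, or use the empty layout if $V_2=0$. Regard the others, at most $2^dV_2$ in number, as layouts in $R$.

This gives at most $\mathrm{OPT}+2^d\eta W$ layouts in $R$. After discarding the empty ones, at most $n$ remain. ∎

A large object may be tightly constrained by unboundedly many small ones. Nevertheless, constant height permits an exact discretization.

**Lemma 5.** For each shift we can compute, in time $L^{2^{O(K)}}$, a prefix-closed set $\Sigma$ of sequences of at most $K$ motions with the following property. By changing only its motions, any layout of height at most $K$ can be turned into a layout in which the motions along every path starting at a root form a member of $\Sigma$. In the linear case, $\Sigma$ is rational.

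*Proof.* Regard a motion as a point of $\mathbb R^q$, where $q=d$ in the linear case and $q=d^2+d$ otherwise. For variables $g_1,\dots,g_K\in\mathbb R^q$, all indices $i,i',t,t'$ and all cells $C$, consider the statements
$$g_i\text{ is a motion};\qquad g_iP_t\subseteq C\cap B;\qquad g_iP_t\text{ overlaps }g_{i'}P_{t'}.\tag{2}$$
The second needs only a quantifier $\forall y\in\mathbb R^d$. The third is
$$\exists x\ \exists r>0\ \forall y\quad\bigl(\|y-x\|_\infty<r\ \Rightarrow\ y\in g_iP_t\cap g_{i'}P_{t'}\bigr).$$
For $g=(A,v)$, the condition $y\in gP_t$ means $A^{\mathsf T}(y-v)\in P_t$. In the linear case, all atoms of these formulas are affine.

Apply Fact B to all polynomials that occur, with variable order $g_1,\dots,g_K,x,r,y$. There are $O(K)$ variables, which gives the time bound. Each statement in (2) that involves only $g_1,\dots,g_j$ has a constant, known truth value on each piece of $\mathbb R^{qj}$.

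Let $\Sigma$ consist of the empty sequence and all samples in $\mathbb R^{qj}$, for $1\le j\le K$, whose $j$ blocks are motions. Let $\phi$ send a sequence of at most $K$ motions to the sample of its piece. Then $\phi$ preserves the statements (2) and commutes with taking prefixes.

Given a layout, let $z_v$ be the sequence of motions on the path from a root to $v$. Replace $g_v$ by the last entry of $\phi(z_v)$. Since $\phi$ commutes with prefixes, the new sequence on that path is exactly $\phi(z_v)\in\Sigma$. Conditions (L1) and (L3) at $v$ depend on the motions only through statements (2) about this path, so they are preserved. Condition (L2) does not involve motions. ∎

## 5. Approximating sets of sums

A subset $X'\subseteq X\subset\mathbb R^T$ is an *$r$-net* of $X$ if every point of $X$ is within $\ell_1$-distance $r$ of a point of $X'$. In this section, $1/\delta$ is a positive integer, and $\mathrm{poly}$ denotes a fixed polynomial in the input length. Every computed sum is stored together with its summands.

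The next lemma is the main algorithmic step. Rounding partial sums after each addition would let errors accumulate. Instead, we track only the large entries in the state of a dynamic program, and control the small entries by a quadratic potential. The analysis uses a random order, an idea familiar from online stochastic optimization (see [13]). The algorithm itself is deterministic.

**Lemma 6.** Let $S_1,\dots,S_k\subset\mathbb Q_{\ge0}^T$ be finite and nonempty. Let $U>0$ be a rational bound on the $\ell_1$-norms of the points of $S=S_1+\dots+S_k$. Then a $\delta U$-net of $S$ can be computed in time $2^k(2/\delta)^{O(T)}\,\mathrm{poly}$.

*Proof.* Assume $k\ge1$, and put $\theta=(\delta/14)^2$. Fix a point $x^*=\sum_iv_i^*$ with $v_i^*\in S_i$. The algorithm tries all values of two guesses, $p$ and $a$, and outputs points of $S$ for each. We show that for the right guesses some output is close to $x^*$.

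*Normalization.* Guess the vector $p$ with
$$p_t=\frac UT\Bigl(1+\Bigl\lfloor \frac{Tx_t^*}U\Bigr\rfloor\Bigr).$$
There are at most $\binom{2T}{T}\le4^T$ possibilities. We have $x^*\le p$ and $\|p\|_1\le2U$.

Divide coordinate $t$ of every vector by $p_t$, and discard vectors with an entry above $1$. The $v_i^*$ survive, and now $x^*\le\mathbf 1$. Use the Euclidean norm
$$\|z\|^2=\sum_t\frac{p_t}{\|p\|_1}z_t^2$$
and its inner product. We have $\|z\|\le\|z\|_\infty$. By Cauchy–Schwarz, the $\ell_1$-norm of $z$ in the original coordinates is at most $2U\|z\|$.

*Large and small entries.* Let $\operatorname{lo}(v)$ retain the entries of $v$ below $\theta$. Let $\operatorname{hi}(v)$ retain the other entries, rounded down to multiples of $\theta^2$. Entries not retained are set to zero.

Every nonzero entry of $\operatorname{hi}(v)$ is at least $\theta$. If $\sum_i\operatorname{hi}(v_i)\le\mathbf 1$, then at most $1/\theta$ entries are rounded in each coordinate, so
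$$\Bigl\|\sum_iv_i-\sum_i\operatorname{hi}(v_i)-\sum_i\operatorname{lo}(v_i)\Bigr\|_\infty\le\theta.\tag{3}$$
Put $a^*=\sum_i\operatorname{lo}(v_i^*)$. Guess $a\in(\theta\mathbb Z\cap[0,1])^T$ with $\|a-a^*\|_\infty\le\theta$.

*The dynamic program.* A state is a pair $(J,u)$ with $J\subseteq[k]$ and $u\in(\theta^2\mathbb Z\cap[0,1])^T$. It stores at most one selection $(v_i)_{i\in J}$ with $v_i\in S_i$ and $\sum_{i\in J}\operatorname{hi}(v_i)=u$. The state $(\emptyset,0)$ stores the empty selection.

Process the states in order of increasing $|J|$. For each $i\in J$ and $v\in S_i$, extend the selection stored at $(J\setminus\{i\},u-\operatorname{hi}(v))$, if there is one, by $v$. Among these candidates, store at $(J,u)$ one that minimizes the norm of its *error*
$$\sum_{i\in J}\operatorname{lo}(v_i)-\frac{|J|}k\,a .$$
Output the sums of all selections stored with $J=[k]$. The total time over all guesses is as claimed.

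*Analysis.* Let $u_J=\sum_{i\in J}\operatorname{hi}(v_i^*)$. By induction on $|J|$, the state $(J,u_J)$ stores a selection. Let $e_J$ be its error. Put $z_i=\operatorname{lo}(v_i^*)-a^*/k$. Then
$$\sum_iz_i=0,\qquad\sum_i\|z_i\|^2\le\sum_i\|\operatorname{lo}(v_i^*)\|^2\le\theta.\tag{4}$$
The last inequality holds because, in each coordinate, the entries are below $\theta$ and sum to at most $1$.

For $i\notin J$, extending the selection at $(J,u_J)$ by $v_i^*$ gives a candidate for $(J\cup\{i\},u_{J\cup\{i\}})$. Hence
$$\|e_{J\cup\{i\}}\|\le\|e_J+z_i\|+\theta/k.\tag{5}$$

Let $\rho_j^2$ be the average of $\|e_J\|^2$ over all $j$-element sets $J$. For $j<k$, choose such a $J$ uniformly at random, and then $i\notin J$ uniformly at random. Put
$$\mu_J=\mathbb E[z_i\mid J]=\frac1{k-j}\sum_{l\notin J}z_l .$$
In the expansion of $\mathbb E\|\mu_J\|^2$, all cross terms have the same nonnegative coefficient. By (4), $\sum_{l\ne l'}\langle z_l,z_{l'}\rangle\le0$. Each index lies outside $J$ with probability $(k-j)/k$. Therefore
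$$\mathbb E\|\mu_J\|^2\le c_j^2,\qquad\text{where } c_j=\sqrt{\frac{\theta}{k(k-j)}} .$$

The vector $e_J$ depends only on $J$, and $i$ is uniform on $[k]$. By Cauchy–Schwarz,
$$\mathbb E\|e_J+z_i\|^2=\rho_j^2+2\,\mathbb E\langle e_J,\mu_J\rangle+\mathbb E\|z_i\|^2\le(\rho_j+c_j)^2+\theta/k .$$
The set $J\cup\{i\}$ is a uniform $(j+1)$-element set. So (5) and Minkowski's inequality give
$$\rho_{j+1}\le\sqrt{(\rho_j+c_j)^2+\theta/k}+\theta/k .$$

We have $\rho_0=0$, and $\sqrt{(\alpha+\beta)^2+\gamma}\le\sqrt{\alpha^2+\gamma}+\beta$ for nonnegative $\alpha,\beta,\gamma$. Induction gives
$$\rho_j\le\sqrt{j\theta/k}+\sum_{l<j}(c_l+\theta/k).$$
Since $\sum_{l<k}c_l\le2\sqrt\theta$, we obtain $\|e_{[k]}\|=\rho_k\le4\sqrt\theta$.

Let $x$ be the sum stored at $([k],u_{[k]})$. Applying (3) to both $x$ and $x^*$ gives
$$\|x-x^*\|\le2\theta+\|e_{[k]}\|+\|a-a^*\|\le7\sqrt\theta .$$
In the original coordinates, their $\ell_1$-distance is at most $14U\sqrt\theta=\delta U$. ∎

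We also need to choose which cells contribute to a sum. The *tree of a cell* consists of that cell and all its subcells. An *antichain* in a forest is a set of nodes, none an ancestor of another.

**Lemma 7.** Let $\mathcal F$ be a disjoint union of copies of trees of cells, whose roots have total volume $U$. For each node $C$, let $Y_C\subset\mathbb Q^T_{\ge0}$ be a finite set that contains $0$ and whose points have $\ell_1$-norm at most $K\operatorname{vol}C$. Let $X$ be the set of *antichain sums*
$$\sum_{C\in A}y_C\qquad(A\text{ an antichain of }\mathcal F,\ y_C\in Y_C).$$
Then a $\delta KU$-net of $X$ with $2^{O(T/\delta)}$ points can be computed in time $2^{O(T/\delta)}\,\mathrm{poly}$.

*Proof.* Every antichain has total volume at most $U$, so all points of $X$ have norm at most $KU$. Put $\tau=\delta/(4T)$. The nonnegative vectors of norm at most $KU$ are covered by the *boxes*
$$\prod_t\bigl[m_t\tau KU,\ (m_t+1)\tau KU\bigr],\qquad m_t\in\mathbb Z_{\ge0},\quad\sum_tm_t\le1/\tau .$$
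There are at most $2^{T+1/\tau}$ boxes. Each has $\ell_1$-diameter $\delta KU/4$.

Call a node *heavy* if its volume exceeds $\tau U$, and *light* otherwise. The nodes of a given volume $V$ form an antichain, so there are at most $U/V$ of them. Volumes are powers of two, so there are at most $2/\tau$ heavy nodes. Enumerate all antichains $A_0$ of heavy nodes, and fix one.

*Heavy part.* By Lemma 6, compute a $(\delta KU/4)$-net of $\sum_{C\in A_0}Y_C$.

*Light part.* This is a Shapley–Folkman argument. Let $\mathcal M$ be the set of maximal light nodes that lie below no member of $A_0$. The antichains with heavy part $A_0$ are obtained by adding an arbitrary antichain from the subtree of each $M\in\mathcal M$.

For $M\in\mathcal M$, define a polytope $Q_M$. It has a variable $\xi_{C,y}\ge0$ for each $C$ in the subtree of $M$ and each $y\in Y_C$. For each leaf of this subtree, the variables on the path from $M$ to that leaf must sum to at most $1$.

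With the leaves in depth-first order, the ones in each column of the constraint matrix are consecutive. So the matrix is totally unimodular, and $Q_M$ has integral vertices. These describe antichains with one chosen vector at each node. In particular, $\|\sum\xi_{C,y}y\|_1\le K\operatorname{vol}M\le\tau KU$ throughout $Q_M$.

Define $\Lambda\xi=\sum\xi_{C,y}y$ on $Q=\prod_MQ_M$. For each box $Z$, compute a vertex $\xi$ of $Q\cap\Lambda^{-1}(Z)$, if this polytope is nonempty.

At most $T$ components $\xi_M$ fail to be vertices of their $Q_M$. Indeed, such a component can move in both senses along some nonzero direction within $Q_M$. Given $T+1$ such components, a nontrivial combination of their directions lies in $\ker\Lambda$. Then $\xi$ would not be a vertex.

Set these components to zero. We obtain a feasible light sum within distance $T\tau KU=\delta KU/4$ of $Z$. Over all boxes, these sums form a $(\delta KU/2)$-net of the feasible light sums.

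*Combination.* Add every computed heavy sum to every computed light sum for the same $A_0$. Over all $A_0$, this gives a $(3\delta KU/4)$-net of $X$. Finally, keep one point from each box that contains any. ∎

## 6. Proof of Theorem 2

### 6.1 A recurrence for loads

Fix a shift and compute $\Sigma$. A *history* is a sequence $h=((t_1,g_1),\dots,(t_j,g_j))$ of shape indices and motions with $(g_1,\dots,g_j)\in\Sigma$. Write $|h|=j$. There are at most $|\Sigma|T^K\le L^{2^{O(K)}}$ histories.

A pair $(t,g)$ is *admissible* for a history $h$ and a cell $C$ if

- the extended sequence $h\circ(t,g)$ is a history;
- $gP_t\subseteq C\cap B$ and $w_t\le\operatorname{vol}C$;
- $gP_t$ overlaps none of the objects $g_iP_{t_i}$ of $h$.

The truth values computed in Lemma 5 decide admissibility.

Let $X(h,C)$ be the set of loads of those layouts in $C$ in which every pair $(t_v,g_v)$ is admissible for $h_v$ and $C_v$. Here $h_v$ is $h$ followed by the pairs at the proper ancestors of $v$, in order. Such layouts have height at most $K-|h|$. By Lemma 5, $X(\emptyset,C)$ is the set of loads of *all* layouts in $C$ of height at most $K$.

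Define
$$Y(h,C)=\{0\}\ \cup\bigcup_{(t,g)\text{ admissible for }h,\,C}\Bigl(w_t\mathbf e_t+X\bigl(h\circ(t,g),C\bigr)\Bigr).\tag{6}$$
Its nonzero points are the loads of those layouts counted in $X(h,C)$ that consist of a single tree with root cell $C$. By (1), they have norm at most $K\operatorname{vol}C$.

The root cells of a layout form an antichain, and no other condition links different trees. Therefore
$$X(h,C)=\text{the set of antichain sums of the sets }Y(h,C'),\ C'\subseteq C.\tag{7}$$

**Lemma 8.** Let $1/\delta$ be a positive integer. For all $h$ and $C$, we can compute a $\bigl((K-|h|)\,\delta K\operatorname{vol}C\bigr)$-net $\widetilde X(h,C)$ of $X(h,C)$, with a layout for each of its points. Each net has $2^{O(T/\delta)}$ points, and the total time is $2^{O(T/\delta)}L^{2^{O(K)}}$.

*Proof.* Use downward induction on $|h|$. If $|h|=K$, then $X(h,C)=\{0\}$.

Otherwise, substitute the nets already computed into (6). For each $C'\subseteq C$, this gives a net $\widetilde Y(h,C')$ of $Y(h,C')$ with error $(K-|h|-1)\delta K\operatorname{vol}C'$.

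An antichain in the tree of $C$ has total volume at most $\operatorname{vol}C$. By (7), the antichain sums of the sets $\widetilde Y(h,C')$ therefore form a net of $X(h,C)$ with error $(K-|h|-1)\delta K\operatorname{vol}C$. Applying Lemma 7 to these sets adds $\delta K\operatorname{vol}C$ to the error and gives the size bound.

Layouts are assembled from the stored summands. By (1), each has at most $K(2/s)^d$ nodes. All loads are integer multiples of $s^d$, so their encodings stay short. ∎

### 6.2 Part (a)

Put $\delta=\eta/(K(K+1))$. For every shift and every $m\in\{0,\dots,n\}$, form the forest consisting of $m$ copies of the tree of $R$ and one copy of the tree of $H$. Its roots have total volume $U=2^dm+2^{-d}$.

Attach to each root $C$ the set $\widetilde X(\emptyset,C)\cup\{0\}$, and to all other nodes the set $\{0\}$. Apply Lemma 7. We obtain a net of the set of total loads of $m$ layouts in $R$ and one in $H$, all of height at most $K$. Its error is at most
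$$K^2\delta U+K\delta U=\eta U .$$

For each net point $x$, put objects of the rounded instance into the places provided by its layouts, leaving surplus places empty. Pack all remaining objects individually. The cost is at most
$$m+2^{-d}+\sum_t\max\{0,\,b_t-x_t\}.$$
Keep the cheapest packing found over all shifts, all $m$ and all $x$.

Consider the shift and the value of $m$ from Lemma 4. Since $\mathrm{OPT}\le\lceil W\rceil$, we have $U=O(W+1)$. Some net point satisfies $\|b-x\|_1\le d\eta W+\eta U$.

Place the original objects inside their replacements, and add the objects packed in Lemma 3. As $2^{-d}\le\frac14$, the total cost is at most
$$\mathrm{OPT}+\tfrac14+c_0\,\eta\,(W+1),$$
where $c_0\ge1$ depends only on $d$.

Let $\eta$ be the largest power of two with $c_0\eta\le\varepsilon/4$. The cost is then at most $\mathrm{OPT}+(1+\varepsilon W)/2$. For $y>0$ we have $\lceil(1+y)/2\rceil\le\lceil y\rceil$. By Fact A, we use at most $\mathrm{OPT}+\lceil\varepsilon W\rceil$ bins.

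The running time is $2^{O(T/\delta)}L^{2^{O(K)}}$. Here $K=O(\varepsilon^{-d-1})$, $1/\delta=\mathrm{poly}(1/\varepsilon)$ and $T\le\omega\eta^{-1}\log_2(4n/\eta)$. This is the claimed bound.

Each output motion is composed of one containment motion, at most one motion from $\Sigma$, and a rational translation. So it has polynomial encoding length, and it is rational in the linear case. ∎

### 6.3 Part (b)

Linear functions can be maximized over $X(h,C)$ exactly. For a rational vector $y\ge0$, let $f(h,C)=\max\{y\cdot x:x\in X(h,C)\}$. By (6) and (7),
$$f(h,C)=\max\Bigl\{\sum_{C'\text{ child of }C}f(h,C'),\ \ \max_{(t,g)\text{ admissible}}\bigl(y_tw_t+f(h\circ(t,g),C)\bigr)\Bigr\}.$$
An empty sum is $0$, and an empty inner maximum is omitted. This computes a maximizing layout in time $L^{2^{O(K)}}$ times a polynomial in the encoding length of $y$.

For each shift, put $X=X(\emptyset,R)$ and consider the linear program
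$$\min\ \sum_{x\in X}\mu_x+\sum_tr_t\qquad\text{subject to}\quad\sum_{x\in X}\mu_x\,x+r\ge b,\quad\mu,r\ge0 .$$
Its dual maximizes $b\cdot y$ subject to $0\le y\le\mathbf 1$ and $y\cdot x\le1$ for all $x\in X$. The recurrence above is an exact separation oracle for the dual.

We use the standard ellipsoid argument for configuration programs [14, 15]. Solving the dual generates polynomially many columns, with their layouts, and these contain an optimal primal solution. Compute a basic optimal solution on these columns. It has at most $T$ nonzero variables.

Use $\lceil\mu_x\rceil$ bins with the layout of $x$, and pack the remaining objects individually. The cost is at most the value of the program plus $T$.

For the shift from Lemma 4, regard the layout in $H$ as one more layout in $R$. This shows that the value is at most $\mathrm{OPT}+(2^d+d)\eta W+1$. Including the cost from Lemma 3 and applying Fact A, the best shift gives at most
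$$\mathrm{OPT}+(2^d+d+2)\,\eta W+T+3$$
bins. Choosing $\eta=\Theta(\varepsilon)$ proves (b). ∎

## 7. Fatness cannot simply be dropped

The following reduction encodes a graph by differences of integers, an idea used for circulant graphs in [16].

**Proposition 9.** Unless P = NP, translational bin packing of identical objects has no polynomial-time algorithm with constant asymptotic ratio. This holds for finite unions of rectangles in the plane, and for polyhedra with connected interior in $\mathbb R^3$.

*Proof.* Take a graph on $\{1,\dots,N\}$ with edge set $E$ and clique number $\kappa$. Put
$$Z=4N^3,\qquad a_v=2(v+Zv^2+Z^2v^3),\qquad M=a_N .$$
A sum of three of the $a_v$ determines the first three power sums of the indices, and hence their multiset. Let
$$D=\{|a_u-a_v|:uv\in E\},\qquad F=\{1,\dots,M\}\setminus D,$$
$$P=\bigcup_{f\in F}\bigl([0,1]\cup[f,f+1]\bigr)\times[f,f+1].$$
The bin is the bounding box of $P$, lengthened by $M$ in the first coordinate. Rescaling the axes makes it a unit square.

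A placement of $P$ is a horizontal offset in $[0,M]$. Two copies at distance $x$ overlap exactly when $x<1$ or $|x-f|<1$ for some $f\in F$. The set $F$ contains all positive odd numbers below the even number $M$. So two copies are compatible exactly when $x\in D$.

We claim that the largest number of copies in one bin is $\kappa$. A clique gives the compatible offsets $a_v$. Conversely, let $x_0,\dots,x_k$ be compatible offsets. For $i\ge1$, write $x_i-x_0=a_{u_i}-a_{v_i}$ with $u_iv_i\in E$. For distinct $i,j\ge1$, write $x_i-x_j=a_p-a_q$ with $pq\in E$. Then
$$\{u_i,v_j,q\}=\{v_i,u_j,p\}$$
as multisets. Since $q\ne p$, one of two cases holds:

- $q=v_i$, which forces $u_i=u_j$ and $p=v_j$, so $v_iv_j\in E$;
- $q=u_j$, which forces $v_i=v_j$ and $p=u_i$, so $u_iu_j\in E$.

Distinct ordered pairs that pairwise agree in one coordinate all agree in the same coordinate. Hence the vertices $u_i,v_i$ form a clique of size $k+1$. This proves the claim.

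So $N$ copies of $P$ have $\mathrm{OPT}=\lceil N/\kappa\rceil$. An algorithm using at most $c\,\mathrm{OPT}+c'\le(c+c')\mathrm{OPT}$ bins would approximate $\kappa$ within a constant factor, which is NP-hard [17].

In $\mathbb R^3$, we describe the object by the first-coordinate intervals lying over unit squares of the other two coordinates. For each $f\in F$, take a $2\times(M+1)$ block of squares. Order them cyclically as $q_0,\dots,q_{2M+1}$, with consecutive squares sharing an edge and $q_0$ in the bottom row. Over $q_0$ put $[0,1]\cup[f,f+1]$. Over $q_j$, for $j\ge1$, put $[\min(j,f)-1,\min(j,f)+1]$.

Place the blocks side by side on one additional row of squares, each carrying $[0,1]$. The resulting polyhedron has connected interior. Its compatible distances are again exactly those in $D$, so the same argument applies. ∎
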